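# The sharp additive constant for the spectral radius of planar graphs and graphs of bounded genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dvořák and Mohar proved that a planar graph of maximum degree $\Delta$ has spectral radius at most $\sqrt{8\Delta-16}+2\sqrt3$. We replace $2\sqrt3$ by $2$ and show that $2$ is optimal. For even $\Delta$, the supremum of the spectral radius is $\sqrt{8\Delta-32}+2-2/\Delta+O(\Delta^{-7/6})$. For graphs of Euler genus $g$ we determine the supremum up to an absolute additive constant, uniformly in $\Delta$ and $g$. Its behaviour changes at $\Delta=3g$.

## 1. Introduction

Graphs are simple, and $\rho(G)$ is the spectral radius of the adjacency matrix of $G$. Let $\rho_g(\Delta)$ be the supremum of $\rho(G)$ over finite graphs with Euler genus at most $g$ and maximum degree at most $\Delta$. Thus $\rho_0$ refers to planar graphs.

The spectral radius of an infinite graph of bounded degree is the supremum of the spectral radii of its finite subgraphs [7]. All upper bounds below therefore hold for infinite graphs as well. All constants implicit in $O(\cdot)$ are absolute.

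### Previous results

Hayes [6] proved that $\rho_0(\Delta)\le\sqrt{12(\Delta-3)}$ for $\Delta\ge6$. Dvořák and Mohar [3] found the correct leading term. The first version of their paper gives $\sqrt{8\Delta-16}+7.75$. The journal version uses a decomposition theorem of Gonçalves [5] to obtain
$$\rho_0(\Delta)\le\sqrt{8\Delta-16}+2\sqrt3 .$$
Their construction gives $\rho_0(\Delta)\ge\sqrt{8\Delta-16}$ for even $\Delta$. For general $g$ they proved
$$\rho_g(\Delta)\le\sqrt{8\Delta}+O(\sqrt g\,\log g).$$

To my knowledge these are the best previous bounds. The planar one is described as the best known in [1], and it is still the one quoted in the 2026 paper [11]. The different problem in which the number of vertices is prescribed is studied in [4, 10, 11].

### New results

**Theorem 1.** For every $\Delta\ge4$,
$$\rho_0(\Delta)\le\sqrt{8\Delta-16}+2 .$$
For $7\le\Delta\le48$ we also have $\rho_0(\Delta)\le4r+2r^2$, where $r=(\sqrt{\Delta-2}-1)^{1/2}$.

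The first bound is below Hayes' bound for $\Delta\ge17$. The second is below it throughout its range, since $2(r+r+r^2)<2\sqrt{3(2r^2+r^4)}=\sqrt{12(\Delta-3)}$. So Theorem 1 improves on the previous bounds for every $\Delta\ge7$. For $\Delta\le6$, regular planar graphs and the triangular lattice show that $\rho_0(\Delta)=\Delta$.

**Theorem 2.**

(a) For even $\Delta\ge6$, $\ \rho_0(\Delta)\ge\sqrt{8\Delta-32}+2-\dfrac2{\Delta-4}$.

(b) For all $\Delta\ge1156$, $\ \rho_0(\Delta)\le\sqrt{8\Delta-32}+2$.

(c) As $\Delta\to\infty$, $\ \rho_0(\Delta)\le\sqrt{8\Delta-32}+2-\dfrac2\Delta+O(\Delta^{-7/6})$.

By (a), the expansion in (c) is exact for even $\Delta$. Since $\rho_0$ is nondecreasing, $\rho_0(\Delta)-\sqrt{8\Delta}\to2$ as $\Delta\to\infty$ through all integers. Hence the additive constant $2$ is optimal.

**Theorem 3.**

(a) There is an absolute constant $C$ such that $\rho_g(\Delta)\le\sqrt{8\Delta-32}+2$ whenever $\Delta\ge3g+C\sqrt{g+1}$.

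(b) Uniformly in $\Delta\ge1$ and $g\ge0$,
$$\rho_g(\Delta)=O(1)+\begin{cases}\sqrt{8\Delta}&\text{if }\Delta\ge3g,\\[2pt] \sqrt{6g}+2\Delta/\sqrt{6g}&\text{if }\sqrt{6g}\le\Delta\le3g,\\[2pt] \Delta&\text{if }\Delta\le\sqrt{6g}.\end{cases}$$

In particular, the optimal additive constant is asymptotically $2$ on every fixed surface. By (b), the coefficient $3$ in (a) cannot be lowered.

### Method

We apply a weighted form of Euler's formula to the level sets of the Perron vector. Integration over level sets is familiar from discrete Cheeger inequalities [2]. The gain comes from estimating the three edges of each triangle together. Our construction in Section 3 modifies that of [3], and the deletion procedure in Section 6 also comes from [3].

## 2. A weighted Euler inequality and the proof of Theorem 1

We use two standard facts [8]. Euler genus is additive over components, and a connected graph has a cellular embedding realizing its Euler genus.

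**Lemma 4.** Let $H$ have $n$ vertices and Euler genus at most $g$, and let $c>0$. Suppose $w:E(H)\to\mathbb R$ gives each edge weight at most $c/2$ and each triangle total weight at most $c$. Then $w(E(H))\le c(n+g)$.

*Proof.* We may assume that $H$ is connected and $n\ge3$. Take a cellular embedding of Euler genus at most $g$. Every facial walk $F$ is a triangle or has length $|F|\ge4$. In both cases $w(F)\le c(|F|-2)$. Summing over faces and using Euler's formula,
$$2w(E(H))\le c\sum_F(|F|-2)\le2c(n-2+g).\qquad\square$$

In particular $|E(H)|\le3(n+g)$, and $|E(H)|\le2(n+g)$ if $H$ is bipartite.

**Notation.** Let $G$ be a finite graph, $f:V(G)\to(0,\infty)$, and $s\ge1$. For an edge $e$, let $a_e\ge b_e$ be the values of $f$ at its *upper* and *lower* ends, and put $x_e=a_e/b_e$. Define
$$W(x)=2sx-x^2-1=s^2-1-(s-x)^2,$$
$$Q(f)=\sum_{uv\in E(G)}(2sf_uf_v-f_u^2-f_v^2)=\sum_eW(x_e)b_e^2 .$$
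If $G$ is connected and $f$ is its unit Perron vector, then
$$s\rho(G)=Q(f)+\sum_v\deg(v)f_v^2\le Q(f)+\Delta. \tag{1}$$
When bounding $\rho_g(\Delta)$ it suffices to consider connected graphs.

For $t>0$, let $G_t$ be the subgraph induced by $\{v:f_v>t\}$, and let $n_t$ be its number of vertices. Then $\int_0^\infty n_t\,2t\,dt=\|f\|^2$.

The three edges of a triangle have ratios $x$, $y$ and $xy$ for some $x,y\ge1$. Expanding both sides verifies the identity
$$W(x)+W(y)+W(xy)=2s^2+2s-2-(x+y-s)^2-(xy-s-1)^2. \tag{2}$$

**Proof of Theorem 1.** Let $c^*$ be the maximum of (2) over all real $x,y$. Taking $(x,y)=(1,s)$ shows that $c^*\ge2(s^2-1)$, so $W\le c^*/2$ everywhere. Apply Lemma 4 to each $G_t$, with weights $W(x_e)$ and any $c>c^*$, and let $c$ decrease to $c^*$. For planar $G$ this gives
$$Q(f)=\int_0^\infty\sum_{e\in E(G_t)}W(x_e)\,2t\,dt\le c^*\|f\|^2 .$$
By (1), $\rho_0(\Delta)\le(\Delta+c^*)/s$. By (2), $c^*\le2s^2+2s-2$. Choosing $s=\sqrt{(\Delta-2)/2}$ gives the first bound.

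For the second bound, take $s=r(1+r^2)/(1+r)$. Since $1<r\le1+\sqrt2$, we have $1<s\le2+2\sqrt2$, and so $s^2\le4(s+1)$. The pairs $(x+y,xy)$ fill the region $\{(p,q):4q\le p^2\}$, and $(s,s+1)$ is not in its interior. The nearest point of the region is therefore on its boundary, so (2) is maximized with $x=y$.

The function $2W(x)+W(x^2)$ attains its maximum at some $x\ge0$. Its derivative is $4(s+(s-1)x-x^3)$, which is positive at $0$ and has $r$ as its only positive zero. Hence
$$c^*=s(4r+2r^2)-(3+2r^2+r^4)=s(4r+2r^2)-\Delta,$$
which gives the second bound. $\square$

## 3. Lower bounds

Let $k,m\ge2$ be even. Start with a clique $K_k$ on a set $V_0$, and split $V_0$ into pairs.

Suppose $V_i$ has been split into pairs of adjacent vertices. For each pair, add a new path on $m$ vertices and join all its vertices to both members of the pair. Split each new path into $m/2$ consecutive pairs, and let $V_{i+1}$ be the set of all new vertices. Continuing indefinitely gives a graph $\Gamma_{k,m}$ of maximum degree $m+\max\{k-1,4\}$ or less.

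Each step glues planar graphs onto the existing graph along single edges. So every finite subgraph of $\Gamma_{k,m}$ embeds in any surface in which $K_k$ embeds.

Let $A$ be the adjacency operator and $\phi_i=\mathbf 1_{V_i}/\sqrt{|V_i|}$. Since $|V_{i+1}|=\frac m2|V_i|$,
$$\langle\phi_0,A\phi_0\rangle=k-1,\qquad\langle\phi_i,A\phi_i\rangle=2-\tfrac2m\ \ (i\ge1),\qquad\langle\phi_i,A\phi_{i+1}\rangle=\sqrt{2m}.$$
The Rayleigh quotient of $\sum_i\theta^i\phi_i$ gives
$$\rho(\Gamma_{k,m})\ge(k-1)(1-\theta^2)+\left(2-\tfrac2m\right)\theta^2+2\theta\sqrt{2m} \tag{3}$$
for $0\le\theta<1$, and by continuity also for $\theta=1$.

**Proof of Theorem 2(a).** Take $k=2$, $m=\Delta-4$ and $\theta=1$ in (3). $\square$

**Proof of the lower bound in Theorem 3(b).** By the Ringel–Youngs theorem [9], $K_k$ has orientable genus $\lceil(k-3)(k-4)/12\rceil$ for $k\ge3$. So $K_k$ always has Euler genus at most $k^2/6$. If $\Delta\le\sqrt{6g}$, then $K_\Delta$ shows that $\rho_g(\Delta)\ge\Delta-1$.

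Suppose $\Delta\ge\sqrt{6g}$, and put
$$Y=\max\{\sqrt{6g},\sqrt{2\Delta}\}. \tag{4}$$
In both remaining ranges, the main term in Theorem 3(b) equals $Y+2\Delta/Y$. The case $g\le2$ follows from Theorem 2(a), so assume $g\ge3$.

Let $k$ be the largest even integer at most $\sqrt{6g}$, so $k\ge4$. Let $m$ be the largest even integer at most $\Delta-k$, and let $\theta=\sqrt{2\Delta}/Y$. By (3), or by using $K_k$ itself if $m=0$,
$$\rho_g(\Delta)\ge(k-1)(1-\theta^2)+2\theta\sqrt{2m}.$$
Either $\theta=1$ or $Y=\sqrt{6g}$, so the first term is at least $Y(1-\theta^2)-3=Y-2\Delta/Y-3$. The second term is $4\sqrt{\Delta m}/Y\ge4m/Y=4\Delta/Y-O(1)$. Adding these proves the bound. $\square$

## 4. Weights that depend on the level

From now on $s\ge24$, and
$$c=2s^2+2s-4,\qquad\kappa=\tfrac{16}3(s-1).$$
In this range,
$$4\kappa\le c/2,\qquad2\kappa\le(s-4)^2,\qquad(s-5)^2/5\ge3s-1. \tag{5}$$

For $a>0$, put $\chi_t(a)=\kappa$ if $a/4\le t<a/2$, and $\chi_t(a)=0$ otherwise. Then $\int_0^\infty\chi_t(a)\,2t\,dt=(s-1)a^2$.

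Call an edge $e$ *short* if $x_e\le2$, and *long* otherwise. For $0<t<b_e$ define
$$w_t(e)=\begin{cases}\chi_t(a_e)+\chi_t(b_e)&\text{if $e$ is short},\\ c/2-(s-x_e)^2-\chi_t(b_e)&\text{if $e$ is long}.\end{cases}$$

**Lemma 5.**

1. $\int_0^{b_e}w_t(e)\,2t\,dt\ge W(x_e)b_e^2$.
2. $|w_t(e)-W(x_e)|\le11s$.
3. Under $w_t$, each edge of $G_t$ has weight at most $c/2$, and each triangle of $G_t$ has weight at most $c$.

*Proof.* For a long edge, $w_t(e)=W(x_e)+(s-1)-\chi_t(b_e)$. This gives part 1 with equality, and part 2.

For a short edge, $a_e/2\le b_e$, so the integral in part 1 equals
$$(s-1)(a_e^2+b_e^2)=W(x_e)b_e^2+s(a_e-b_e)^2.$$
Part 2 holds because $0\le w_t(e)\le2\kappa\le11s$ and $0\le W(x_e)\le4s$.

The edge bound in part 3 follows from the definition and (5). Consider a triangle $F=uvz$ of $G_t$ with $f_u\ge f_v\ge f_z>t$. If $uz$ is short, then all three edges are short. So the following cases are exhaustive.

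*Type 0: at least two edges are short.* Then $w_t(F)\le4\kappa+c/2\le c$.

*Type 1: no edge is short.* The ratios are $x,y,xy$ with $x,y>2$, and
$$(xy-s-1)-2(x+y-s)=(x-2)(y-2)+s-5\ge s-5 .$$
By Cauchy–Schwarz, the two squares in (2) sum to at least $(s-5)^2/5$. Each edge satisfies $w_t(e)\le W(x_e)+s-1$. Therefore
$$c-w_t(F)\ge(s-5)^2/5-(3s-1)\ge0. \tag{6}$$

*Type 2: only $uv$ is short.* If $f_v/f_z\ge4$, then $f_u\ge f_v>4t$, so $w_t(uv)=0$ and $w_t(F)\le c$. Otherwise $w_t(uv)+w_t(vz)\le2\kappa+c/2-(s-4)^2\le c/2$, and again $w_t(F)\le c$.

*Type 3: only $vz$ is short.* The $\chi_t$ terms cancel, and
$$c-w_t(F)=(s-x_{uv})^2+(s-x_{uz})^2\ge0. \tag{7}$$
This completes the proof. $\square$

**Proof of Theorem 2(b).** For planar $G$, Lemmas 4 and 5 give
$$Q(f)\le\int_0^\infty w_t(E(G_t))\,2t\,dt\le c\|f\|^2 .$$
Take $s=\sqrt{(\Delta-4)/2}\ge24$. By (1), $\rho_0(\Delta)\le(\Delta+c)/s=4s+2=\sqrt{8\Delta-32}+2$. $\square$

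## 5. Proof of Theorem 2(c)

We measure the loss in the preceding proof. Let $G$ be connected and planar with maximum degree at most $\Delta$, and let $f$ be its unit Perron vector. Let $s=\sqrt{(\Delta-4)/2}$ be large, and put
$$\varepsilon=s\,(4s+2-\rho(G))\ge0.$$
It suffices to prove that $\varepsilon\ge(1-O(s^{-1/3}))/s$. We may assume that $\varepsilon\le1/s$.

**Step 1: slack of faces.** Embed each component of $G_t$ that has an edge in its own sphere. Put $\bar w_t(e)=c/2-w_t(e)\ge0$. Define the *slack* of a facial walk $F$ by
$$\sigma(F)=\begin{cases}c-w_t(F)&\text{if $F$ is a triangle},\\ \sum_{e\in F}\bar w_t(e)&\text{otherwise},\end{cases}$$
where edges are counted with multiplicity. All slacks are nonnegative.

If $|F|\ge3$, then $\sigma(F)\le c(|F|-2)-w_t(F)$. Let $i_t$ be the number of isolated vertices of $G_t$. The computation in Lemma 4 gives
$$cn_t-w_t(E(G_t))\ge c\,i_t+\tfrac12\sum_F\sigma(F),$$
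where components with at most two vertices are checked directly. Since $s(4s+2)=\Delta+c$, equation (1) and Lemma 5(1) yield
$$\varepsilon\ge\sum_v(\Delta-\deg v)f_v^2+\int_0^\infty\Big(c\,i_t+\tfrac12\sum_{F\text{ of }G_t}\sigma(F)\Big)2t\,dt. \tag{8}$$

Call an edge *steep* if $x_e\ge s/3$, and *ideal* if $|x_e-s|\le s^{2/3}$. Ideal edges are steep, and steep edges are long. A triangle of Type 0 has all ratios at most $4$, so it has no steep edge. A face $F$ containing a steep edge is therefore of one of three kinds.

- **(A)** $F$ is not a triangle, or is a triangle of Type 2. Then $\sigma(F)$ is at least the sum of $\bar w_t(e)$ over the long edges of $F$. For Type 2 this holds because $f_v/f_z\ge s/6\ge4$, so the short edge has weight $0$.
- **(B)** $F$ is of Type 1. Then $\sigma(F)\ge s^2/6$ by (6). Hence $\sum_{e\in F}\bar w_t(e)=\sigma(F)+c/2\le8\sigma(F)$.
- **(C)** $F$ is of Type 3. Then $\sigma(F)$ is given by (7).

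In each case, $8\sigma(F)$ is at least the sum of $(s-x_e)^2$ over the steep edges of $F$. Each edge is traversed twice by facial walks, so (8) gives
$$\sum_{e\text{ steep}}(s/x_e-1)^2a_e^2=\sum_{e\text{ steep}}(s-x_e)^2b_e^2\le8\varepsilon .$$
An edge that is not ideal has $|s/x_e-1|\ge\frac12s^{-1/3}$. Therefore
$$\sum_{e\text{ steep, not ideal}}a_e^2\le32s^{-1/3}. \tag{9}$$

**Step 2: most of the mass is on good vertices.** Call $u$ *good* if it is the upper end of an ideal edge and has a neighbour of value greater than $f_u/2$. A vertex $u$ that is not good lies in one of the following three classes.

- It has degree less than $\Delta$. By (8), this class has $\sum f_u^2\le\varepsilon$.
- It has no neighbour of value greater than $f_u/2$. Then $u$ is isolated in $G_t$ for $f_u/2\le t<f_u$. By (8), this class has $\frac34c\sum f_u^2\le\varepsilon$.
- It has degree $\Delta$ and is not the upper end of an ideal edge. By the eigenvalue equation, some neighbour has value at most $\rho(G)f_u/\Delta\le3f_u/s$. So $u$ is the upper end of a steep edge that is not ideal. By (9), this class has $\sum f_u^2\le32s^{-1/3}$.

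Thus $\sum_{u\text{ good}}f_u^2=1-O(s^{-1/3})$.

**Step 3: good vertices force slack.** Call a good vertex $u$ *active* at level $t$ if
$$\frac{f_u}{4(s-s^{2/3})}\le t<\frac{f_u}{2(s+s^{2/3})}.$$
In that case every ideal edge $e$ with upper end $u$ belongs to $G_t$ and has $\bar w_t(e)\ge\chi_t(b_e)=\kappa$.

Mark a face corner of $G_t$ at an active vertex $u$ if exactly one of its two edges is an ideal edge with upper end $u$. In $G_t$, the vertex $u$ has an edge of this kind and also an edge not of this kind. So at least two corners at $u$ are marked.

We claim that $\sigma(F)$ is at least $\kappa$ times the number of marked corners of $F$.

- In case (A), distinct marked corners determine distinct traversals of ideal edges, each with $\bar w_t\ge\kappa$.
- In case (B), $\sigma(F)\ge s^2/6\ge3\kappa$.
- In case (C), only the corner at the top vertex can be marked. If it is, then one of the two long edges is not ideal, and (7) gives $\sigma(F)\ge s^{4/3}\ge\kappa$.

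So $\frac12\sum_F\sigma(F)$ is at least $\kappa$ times the number of active vertices. By (8),
$$\varepsilon\ge\kappa\left(\frac1{4(s+s^{2/3})^2}-\frac1{16(s-s^{2/3})^2}\right)\sum_{u\text{ good}}f_u^2=\frac{1-O(s^{-1/3})}{s}.$$
Hence $\rho(G)\le4s+2-s^{-2}+O(s^{-7/3})$. As $s^2=(\Delta-4)/2$, this is Theorem 2(c). $\square$

## 6. Arbitrary genus

We keep the notation of Section 4.

**Proposition 6.** There is an absolute constant $C_0\ge24$ with the following property. Suppose $s\ge\sqrt{3g/2}+C_0$, and $G$ has Euler genus at most $g$ and maximum degree at most $3s^2$. Then $Q(f)\le c\|f\|^2$ for every positive $f$.

**Proof of Theorem 3 from Proposition 6.** For such $s$, (1) gives $\rho(G)\le2s+2+(\Delta-4)/s$.

For (a), take $s=\sqrt{(\Delta-4)/2}$, which is admissible when $C$ is large enough.

For (b), take $s=Y/2+C_0$, with $Y$ as in (4). This gives $\rho_g(\Delta)\le Y+2\Delta/Y+2C_0+2$. In the range $\Delta\le\sqrt{6g}$, use $\rho_g(\Delta)\le\Delta$ instead. The matching lower bounds were proved in Section 3. $\square$

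To prove the proposition we need a lemma for the dense part of the graph. It is a stable form of the classical inequality $\rho(H)\le\sqrt{2|E(H)|}$. Put $d=10^5$.

**Lemma 7.** Let $H$ have Euler genus at most $g$ and at most $s^2/2000$ vertices. Let numbers $\ell_u$, $u\in V(H)$, satisfy $0\le\ell_u\le0.7s^2$ and $\sum_u\ell_u\le ds^2$. Then for every nonnegative vector $y$,
$$2s\sum_{uv\in E(H)}y_uy_v+\sum_u\ell_uy_u^2\le\left(s^2+\tfrac32g+O(s)\right)\|y\|^2 .$$

*Proof.* Assume $\|y\|=1$, so that $\mu(U)=\sum_{u\in U}y_u^2$ is a probability measure. Put $\xi_u=\sqrt{2s}\,y_u$ and
$$U_-=\{u:\xi_u<1/2000\},\qquad U_+=\{u:\xi_u>1000\},\qquad\eta=\max\{\mu(U_-),\mu(U_+)\}.$$
Only $O(s)$ vertices lie outside $U_-$.

Every subgraph with $n$ vertices has at most $3n+3g$ edges. By the deficiency form of Hall's theorem, all but at most $3g$ edges can be assigned to one of their ends so that no vertex receives more than three. Let $P$ be the set of edges assigned to vertices of $U_-$, and let $X=E(H)\setminus P$. Then $|X|\le3g+O(s)$.

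*The edges of $P$ and the diagonal terms.* For an edge $uv\in P$ assigned to $v$, use $2sy_uy_v\le s^2y_v^2/100+100y_u^2$. The numbers $\ell'_u=\ell_u+100\deg_P(u)$ are at most $0.75s^2$ and have sum $O(s^2)$. Outside $U_+$ we have $y_u^2=O(1/s)$. Hence
$$2s\sum_{uv\in P}y_uy_v+\sum_u\ell_uy_u^2\le0.03s^2\mu(U_-)+\sum_u\ell'_uy_u^2\le0.78s^2\eta+O(s). \tag{10}$$

*The edges of $X$.* Let $\psi(p)=0$ for $0\le p\le\frac12$, and $\psi(p)=(2p-1)/p^2$ for $p>\frac12$. Then $0\le\psi\le1$ and $p\le\frac12+\frac12p^2\psi(p)$. Applying this with $p=\xi_u\xi_v$ gives
$$2s\sum_{uv\in X}y_uy_v\le\frac{|X|}2+s^2\sum_{(u,v)\in V(H)^2}y_u^2y_v^2\,\psi(\xi_u\xi_v). \tag{11}$$

Let $\Omega$ be the set of ordered pairs $(u,v)$ with $\xi_u\xi_v\le\frac12$ or $\xi_u\xi_v\ge500$. On $\Omega$ we have $\psi(\xi_u\xi_v)\le0.004$. We claim that $(\mu\times\mu)(\Omega)\ge0.8\eta$.

Take $(T,T')=(U_-,U_+)$ or $(T,T')=(U_+,\{u:\xi_u<\frac12\})$. In both cases $T$ and $T'$ are disjoint, and the symmetric set $\Omega$ contains $T\times(V(H)\setminus T')$ and $T'\times T'$. Put $\alpha=\mu(T)$, $\beta=\mu(T')$ and $\gamma=1-\alpha-\beta$. Then
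$$(\mu\times\mu)(\Omega)-0.8\alpha\ \ge\ \alpha^2+2\alpha\gamma+\beta^2-0.8\alpha(\alpha+\beta+\gamma)=0.2(\alpha-2\beta)^2+0.2\beta^2+1.2\alpha\gamma\ \ge\ 0 .$$
This proves the claim.

Since $0.996\cdot0.8>0.78$, the right side of (11) is at most $\frac32g+O(s)+s^2(1-0.78\eta)$. Adding (10) proves the lemma. $\square$

**Proof of Proposition 6.** We take $C_0\ge(2d)^3$. The implicit constants below do not depend on $C_0$. Note that $g\le\frac23s^2$.

Normalize $f$ so that $\max f=1$, and put $\tau=s^{-2}$. On $G_\tau$ define
$$h_v=\sqrt{f_v^2-\tau^2},\qquad q_e=W(x_e)(b_e^2-\tau^2).$$
Write $N(U)=\sum_{v\in U}h_v^2$ and $N=N(V(G_\tau))$. Then $N\ge\frac12$.

**Step 1: the levels below $\tau$.** Let $e\in E(G_\tau)$. By parts 1 and 2 of Lemma 5, the quantity
$$W(x_e)b_e^2-\int_0^\tau w_t(e)\,2t\,dt$$
is at most $\int_\tau^{b_e}w_t(e)\,2t\,dt\le q_e+11s(b_e^2-\tau^2)$. By part 2 alone, it is also at most $q_e+11s\tau^2$. Moreover,
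$$\sum_{e\in E(G_\tau)}\min\{b_e^2-\tau^2,\tau^2\}=\int_\tau^{\sqrt2\tau}|E(G_t)|\,2t\,dt\le3N+3g\tau^2=O(N).$$
For edges outside $G_\tau$ we use Lemma 5(1) directly. Summing over all edges,
$$Q(f)\le\int_0^\tau w_t(E(G_t))\,2t\,dt+\sum_{e\in E(G_\tau)}q_e+O(s)N.$$
By Lemma 4, the integral is at most $c(\|f\|^2-N)+cg\tau^2$. Since $cg\tau^2=O(1)=O(N)$, we obtain
$$Q(f)-c\|f\|^2\le\sum_{e\in E(G_\tau)}q_e-2s^2N+O(s)N. \tag{12}$$

The rest of the proof takes place in $G_\tau$. We use repeatedly that $f_u\ge f_v$ implies $h_u/h_v\ge f_u/f_v$.

**Step 2: roots carry a fixed share of the mass.** Call $v$ a *root* if every neighbour $u$ satisfies $f_u\le\frac s{2d}f_v$. Let $R$ be the set of roots.

For every other vertex $v$, choose a neighbour $\pi(v)$ with $f_{\pi(v)}>\frac s{2d}f_v$. Then $h_v\le\frac{2d}sh_{\pi(v)}$. The degree bound gives $N(\pi^{-1}(u))\le12d^2h_u^2$ for every $u$.

Since $(s/2d)^3\ge s^2$ and $s^{-2}<f\le1$, every vertex reaches a root after at most two applications of $\pi$. Hence
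$$N\le(1+12d^2+144d^4)\,N(R). \tag{13}$$

**Step 3: estimates for stars.** For an ordered pair $(u,v)$ of adjacent vertices, put $\zeta=\min\{h_u,(f_u/f_v)h_v\}$. We claim that
$$q_{uv}\le2sh_v\zeta-\zeta^2\le2sh_uh_v. \tag{14}$$
If $f_u\ge f_v$, then $\zeta=x_{uv}h_v$ and $q_{uv}=2sh_v\zeta-\zeta^2-h_v^2$. Otherwise $\zeta=h_u$, and $q_{uv}\le(2sx_{uv}-1)h_u^2\le2sh_vh_u-h_u^2$. This proves (14).

Now take $k$ edges $u_1v,\dots,u_kv$, with corresponding numbers $\zeta_i$, and put $Z=\sum_i\zeta_i$. We have $2sh_vZ\le2s^2h_v^2+Z^2/2$ and $Z^2\le k\sum_i\zeta_i^2$. So (14) gives
$$\sum_iq_{u_iv}\le2s^2h_v^2+\tfrac12\max\{k-2,0\}\sum_ih_{u_i}^2. \tag{15}$$
If $v$ is a root and $k\le d$, then $Z\le sh_v/2$, and we have the stronger bound
$$\sum_iq_{u_iv}\le s^2h_v^2. \tag{16}$$

**Step 4: reduction to the dense part.** Starting from $G_\tau$, perform the following operations as long as possible.

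- Delete a vertex of current degree at most $2$. This vertex *owns* the edges deleted with it.
- Delete an edge whose ends both have current degree at most $d$, and put it in a set $L$.

Each vertex meets at most $d$ edges of $L$. By (14), $\sum_{e\in L}q_e\le sdN$.

Let $G'$ be the remaining graph, with degrees $\deg'$. Let $S$ be its set of vertices of degree at most $d$, and let $B=V(G')\setminus S$. The set $S$ is independent in $G'$, and its vertices have degree at least $3$. Let each vertex of $S$ own its edges in $G'$, and let $e_S$ be the total number of these edges.

The bipartite Euler bound gives $3|S|\le e_S\le2(|S|+|B|+g)$. Therefore
$$\sum_{v\in S}(\deg'v-2)\le2(|B|+g),\qquad e_S\le6(|B|+g).$$
It follows that $d|B|\le2|E(G'[B])|+e_S\le12(|B|+g)$, so $|B|\le g/2000\le s^2/2000$.

For $u\in B$ put
$$\ell_u=\tfrac12\sum_{v\in S,\ uv\in E(G')}(\deg'v-2).$$
Then $\ell_u\le|B|+g\le0.7s^2$ and $\sum_u\ell_u\le d(|B|+g)\le ds^2$. So Lemma 7 applies to $G'[B]$ with these numbers.

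**Step 5: conclusion.** Every edge of $G_\tau$ lies in $L$, lies in $G'[B]$, or is owned by a vertex outside $B$. No vertex owns more than $d$ edges.

Apply (16) to the edges owned by roots, and (15) to the other owned edges. The last terms of (15) add up to at most $\sum_{u\in B}\ell_uh_u^2$. Apply (14) and Lemma 7 to this sum together with the edges of $G'[B]$. The result is
$$\sum_{e\in E(G_\tau)}q_e\le2s^2\big(N-N(B)\big)-s^2N(R\setminus B)+\left(s^2+\tfrac32g\right)N(B)+O(s)N .$$
We have $\frac32g\le(s-C_0)^2\le s^2-C_0s$ and $s^2\ge C_0s$. Hence
$$\sum_{e\in E(G_\tau)}q_e\le2s^2N-C_0s\,N(R)+O(s)N .$$
With (12) and (13), this gives
$$Q(f)-c\|f\|^2\le\left(O(1)-\frac{C_0}{1+12d^2+144d^4}\right)sN .$$
The right side is negative for a sufficiently large absolute constant $C_0$. $\square$

## 7. Remaining questions

For odd $\Delta$, Theorem 2 determines $\rho_0(\Delta)$ only up to $O(\Delta^{-1/2})$, because the construction needs paths with an even number of vertices. I also do not know whether Theorem 2(b) holds for every $\Delta\ge6$. The threshold $1156$ has not been optimized.
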